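# A short proof of representability and the Specht property for group-graded PI-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Aljadeff and Kanel-Belov on PI-algebras graded by a finite group in characteristic zero. Two lemmas on finite-dimensional algebras and one induction give representability and finite generation together. Kemer's theorem is not assumed; it is the case of the trivial group.

## 1. Introduction

Let $F$ be a field of characteristic zero, $G$ a finite group, and $L$ an algebraic closure of $F(t_1,t_2,\dots)$. Algebras are associative and need not have a unit. Write $\operatorname{Id}(W)$ for the ideal of graded identities, with coefficients in $F$, of a graded algebra $W$.

Let $E=E_0\oplus E_1$ be the unital Grassmann algebra over $F$ on countably many generators. The Grassmann envelope of a $(\mathbb Z/2\times G)$-graded algebra $A=A_0\oplus A_1$ is the $G$-graded algebra $A^*=(A_0\otimes E_0)\oplus(A_1\otimes E_1)$.

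**Main Theorem.** *Let $W$ be a $G$-graded $F$-algebra satisfying a nonzero ordinary polynomial identity.*

(a) *If $W$ is affine (finitely generated), then $\operatorname{Id}(W)=\operatorname{Id}(A)$ for a finite-dimensional $G$-graded $L$-algebra $A$.*

(b) *In general, $\operatorname{Id}(W)=\operatorname{Id}(A^*)$ for a finite-dimensional $(\mathbb Z/2\times G)$-graded $L$-algebra $A$.*

(c) *$\operatorname{Id}(W)$ is finitely generated as a T-ideal.*

### Previous proofs

The theorem is due to Kemer [Ke] for trivial $G$, and to Aljadeff and Kanel-Belov [AB, Theorems 1.1–1.4] in general. Sviridova [S1] independently treated abelian $G$. Karasik [Ka] extended the theorem to actions of semisimple Hopf algebras. Accounts of Kemer's theorem include [BR], [S2], [AGPR] and [ABK]; the last takes 38 pages for the ungraded affine case.

These proofs attach a Kemer index and Kemer polynomials to a T-ideal, and match them with those of specially reduced ("basic") finite-dimensional algebras. They then construct a representable algebra that detects the Kemer polynomials. Finally they use the Phoenix property to pass from these polynomials to their consequences.

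### What is new

The statement is known, and our contribution is the proof. Its new ingredient is a splitting lemma relative to an arbitrary T-ideal $\Gamma$ (Lemma 1). If the sufficiently alternating members of $\Gamma$ vanish on a finite-dimensional algebra, then that algebra has the same identities as a product of smaller algebras and one algebra satisfying $\Gamma$. A standard trace argument (Lemma 3) arranges this hypothesis. The modular law then gives representability and finite generation in one induction (Theorem 4).

This removes the following parts of the proof in [AB]:

- the Kemer index of a T-ideal and the theory of basic algebras;
- the Phoenix property;
- the Zubrilin–Razmyslov identity, the interpretation lemma and representable spaces;
- the classification of graded simple algebras, and the finiteness of their number in each dimension;
- the separate proof of the affine Specht property.

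Several ideas are borrowed. Alternating sets of two sizes, and truncated free products modulo a T-ideal, come from Kemer's theory. When $\Gamma$ is the whole free algebra, Lemma 1 is a form of Kemer's two lemmas, and its alternation argument adapts theirs. Lemma 3 is essentially known (compare [AB, §8] and [S2, Lemma 30]). It uses Razmyslov's absorption of traces and a case of Beidar's embedding theorem, both proved below. Avoiding the classification of simple objects by a density argument follows Gordienko [Go] and Karasik [Ka]. Section 6 is Kemer's Grassmann reduction (compare [BB], [GZ]), also given with proof.

### Results quoted

We use textbook algebra and the following classical results, on which [AB] also rests.

**(C1)** *An affine PI-algebra over $F$ satisfies all ordinary identities of some finite-dimensional $F$-algebra.* This ungraded inclusion is the usual starting point. It follows from the Razmyslov–Kemer–Braun theorem on nilpotence of the radical and the theorems of Kaplansky and Lewin. See [BR, Corollary 4.9] or [ABK, §3].

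**(C2)** (Shirshov; see [BR].) *An affine PI-algebra contains elements $w_1,\dots,w_n$, with repetitions allowed, such that the nonempty products $w_1^{k_1}\cdots w_n^{k_n}$ span it.*

**(C3)** (Graded Wedderburn–Malcev theorem [CM], [SV].) *The radical $J$ of a finite-dimensional graded $L$-algebra $A$ is graded, and $A=S\oplus J$ for a graded semisimple subalgebra $S$.*

**(C4)** (Regev [Re]; Amitsur–Regev [AR].) *A tensor product of two PI-algebras is PI. For each nonzero ordinary polynomial $h$ there is $k$ with the following property. If $W$ satisfies $h$, then every irreducible constituent $[\lambda]$ of the $\mathfrak S_n$-module of ordinary multilinear polynomials of degree $n$, modulo the identities of $W$, has $\lambda_{k+1}\le k$.*

Only Section 6 uses (C4).

## 2. Conventions

Let $\pi_g$ denote the projection of a graded algebra onto its component of degree $g$. Let $\mathcal F$ be the free nonunital $F$-algebra on *letters* $x_{i,g}$ of degree $g$, where $i\ge1$ and $g\in G$. We call the sums $x_i=\sum_g x_{i,g}$ *variables*. Let $\mathcal F_m$ be the subalgebra generated by the letters with $i\le m$.

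A variable may be given any value $a$, homogeneous or not, by substituting $x_{i,g}\mapsto\pi_g(a)$. A polynomial is *linear* in $x_i$ if each monomial has exactly one occurrence of a letter $x_{i,g}$. It is *alternating* in a set of variables if it is linear in each and changes sign when two are interchanged.

A *T-ideal* is a graded ideal of $\mathcal F$ stable under graded endomorphisms. Every $\operatorname{Id}(W)$ is a T-ideal. Requiring T-ideals to be graded does not affect (c), since generators can be replaced by their homogeneous components. We say that $\Gamma$ is *finitely generated over* $\Delta$ if $\Gamma$ is generated by $\Delta$ and finitely many further polynomials.

By linearization, every T-ideal $\Gamma$ is generated by its multilinear members. The values of $\Gamma$ on an algebra $A$ span a graded ideal $\Gamma(A)$, which is already spanned by the values of the multilinear members. The quotient $A/\Gamma(A)$ satisfies $\Gamma$.

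From now on, *finite-dimensional algebra* means a finite-dimensional graded $L$-algebra, unless stated otherwise. Polynomials in T-ideals always have coefficients in $F$. For such an algebra $A$ with radical $J$, put
$$\operatorname{par}(A)=(d,s),\qquad d=\dim_L A/J,\qquad s=\min\{n\ge0:J^{n+1}=0\}.$$
These pairs are well ordered lexicographically. Only $A=0$ has parameter $(0,0)$.

A polynomial has *type $(d,s,\mu)$* if it is alternating in each of $s$ sets of $d+1$ variables and $\mu$ sets of $d$ variables, all pairwise disjoint. It may involve other variables in any way.

## 3. The splitting lemma

**Lemma 1.** *Let $A\ne0$ be a finite-dimensional algebra with $\operatorname{par}(A)=(d,s)$. Let $\Gamma$ be a T-ideal and $\mu\ge1$. Suppose that every polynomial of type $(d,s,\mu)$ in $\Gamma$ vanishes on $A$. Then*
$$\operatorname{Id}(A)=\operatorname{Id}(B)\cap\operatorname{Id}(A_0)\cap\dots\cap\operatorname{Id}(A_q)$$
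*for finite-dimensional algebras such that $B$ satisfies $\Gamma$ and $\operatorname{par}(A_i)<(d,s)$ for all $i$.*

*Proof.* Write $A=S\oplus J$ as in (C3). A graded ideal of $S$ has a unit, and the unit of a graded algebra is homogeneous of neutral degree. Hence $S=S_1\times\dots\times S_q$, where each $S_i$ has no proper nonzero graded ideal and has a unit $e_i$ of neutral degree. Put $e_0=1-e_1-\dots-e_q$, with $1$ an adjoined unit. Then $A$ is the direct sum of the graded subspaces $e_iAe_k$, for $0\le i,k\le q$.

**Step 1: the algebras.** For $1\le i\le q$, let $A_i$ be the subalgebra $J\oplus\bigoplus_{k\ne i}S_k$.

Let $Q$ be the nonunital free product over $L$ of $S$ and $L\otimes\mathcal F_s$. It is spanned by words in homogeneous elements of $S$ and the letters of $x_1,\dots,x_s$. Besides its $G$-grading, it has a multigrading by the degrees in $x_1,\dots,x_s$, with finite-dimensional components. For any T-ideal $\Delta$, the ideal $\Delta(Q)$ is spanned by values of multilinear members of $\Delta$ at words, so it respects the multigrading.

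Let $P$ be the quotient of $Q$ by the values of $\operatorname{Id}(A)$. Every $u\in A^s$ defines a graded homomorphism $P\to A$ that fixes $S$ and sends $x_j$ to $u_j$. Write $P_{\ge n}$ for the part of $P$ of total degree at least $n$ in the variables, and put
$$A_0=P/P_{\ge s},\qquad B=P/\bigl(\Gamma(P)+P_{\ge s+1}\bigr).$$

The algebras $B,A_0,\dots,A_q$ are finite-dimensional and satisfy $\operatorname{Id}(A)$, and $B$ satisfies $\Gamma$. For $i\ge1$, the semisimple part of $A_i$ has dimension less than $d$. If $s>0$ then $\operatorname{par}(A_0)\le(d,s-1)$, and if $s=0$ then $A_0=0$.

It remains to show that a multilinear identity $f$ of $B,A_0,\dots,A_q$ vanishes on $A$. Suppose it does not. Fix a nonzero value of $f$ in which each argument lies in some $S_i$ or in some $e_iJe_k$.

**Step 2: three properties of this value.**

*Use of $A_0$.* Any value of $f$ on $A$ with fewer than $s$ arguments outside $S$ is zero. To see this, replace those arguments by distinct variables among $x_1,\dots,x_s$. The resulting element of $P$ is homogeneous of total degree less than $s$. It lies in $P_{\ge s}$ because $f$ vanishes on $A_0$. So it is zero, and so are its images in $A$.

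Since $J^{s+1}=0$, our fixed value therefore has exactly $s$ radical arguments. After renumbering, write it as $f(a_1,\dots,a_s,b)$, where $a_j\in J$ and $b$ is a tuple from $S$. Define $\phi(u)=f(u,b)$ for $u\in A^s$. Then $\phi(a)\ne0$, and

> **(i)** $\phi(u)=0$ whenever some $u_j$ lies in $S$.

*Use of $A_1,\dots,A_q$.* Choose $i_0\in\{0,\dots,q\}$ with $e_{i_0}\phi(a)\ne0$. We claim:

> **(ii)** For each $i\in\{1,\dots,q\}\setminus\{i_0\}$ there is an index $j(i)$ such that $a_{j(i)}\in e_kJe_i$ for some $k\ne i$.

Some monomial of $f$ gives a product $e_{i_0}v_1\cdots v_n\ne0$, where the $v$'s are homogeneous components of the arguments, one from each. Some argument lies in $S_i$, since $f$ vanishes on $A_i$. So there is a first factor $v_l$ lying in $Ae_i$. The preceding product $e_{i_0}v_1\cdots v_{l-1}$ is fixed under right multiplication by some $e_k$ with $k\ne i$. Thus $v_l\in e_kAe_i$, and it comes from a radical argument. This proves (ii). The indices $j(i)$ are necessarily distinct.

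*Use of $B$.* Call a multilinear function $A^n\to A$ a *$\Gamma$-function* if it is an $L$-linear combination of functions $u\mapsto p(u,b')$. Here $p\in\Gamma$ is linear in each of its first $n$ variables, and $b'$ is a fixed tuple from $S$. We claim:

> **(iii)** $\phi$ is a $\Gamma$-function.

The element $f(x_1,\dots,x_s,b)$ of $P$ has multidegree $(1,\dots,1)$ and lies in $\Gamma(P)+P_{\ge s+1}$. So it is a linear combination of values of multilinear members of $\Gamma$ at words, each value having multidegree $(1,\dots,1)$. Regard the elements of $S$ in these words as values of new variables. Since $\Gamma$ is closed under substitution, each such value has the form $p(x_1,\dots,x_s,b')$, with $p\in\Gamma$ linear in each $x_j$. Applying the homomorphisms $P\to A$ gives (iii).

**Step 3: coordinate functions.** The operators $z\mapsto v\,\pi_g(z)\,v'$, with $g\in G$ and $v,v'\in S_i$ homogeneous, span a unital subalgebra of $\operatorname{End}_L(S_i)$. Its invariant subspaces are the graded ideals of $S_i$. By Burnside's theorem it is all of $\operatorname{End}_L(S_i)$.

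Choose a basis $\beta_1,\dots,\beta_d$ of $S$ that is a union of bases of the $S_i$. For $\beta_r\in S_i$ we obtain a sum $\ell_r$ of such operators, with coefficients in $S_i$, satisfying
$$\ell_r(\beta_r)=e_i,\qquad \ell_r(\beta_{r'})=0\quad(r'\ne r).$$
The same formula defines $\ell_r$ on all of $A$. It vanishes on $e_kAe_{k'}$ whenever $k\ne k'$.

**Step 4: the contradiction.** Take new arguments $z_{m,r}$, for $1\le m\le s+\mu$ and $1\le r\le d$. Put $c_0=1$ and
$$c_i=\prod_{m=1}^{s+\mu}\ \prod_{r:\ \beta_r\in S_i}\ell_r(z_{m,r})\qquad(1\le i\le q),$$
with the factors in any fixed order. Define
$$\psi(u,z)=c_{i_0}\,\phi(u'_1,\dots,u'_s),\qquad
u'_j=\begin{cases}u_jc_i&\text{if } j=j(i),\\ u_j&\text{if $j$ is none of the } j(i).\end{cases}$$
Each of $c_1,\dots,c_q$ occurs exactly once. By (iii), $\psi$ is a $\Gamma$-function, because $\Gamma$ is an ideal closed under substitution.

Alternate $\psi$ in each of the sets
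$$\{u_m,z_{m,1},\dots,z_{m,d}\}\quad(m\le s),\qquad\{z_{m,1},\dots,z_{m,d}\}\quad(m>s).$$
The result is a linear combination of functions given by polynomials of type $(d,s,\mu)$ in $\Gamma$. By hypothesis it is zero.

Now evaluate this alternating sum at $u_j=a_j$ and $z_{m,r}=\beta_r$. Every term with a nontrivial permutation vanishes, for one of three reasons.

- Some $a_{j(i)}$ is moved to a position $z_{m,r}$. Then $\ell_r(a_{j(i)})=0$ by (ii).
- Some other $a_j$ is moved. Then $u'_j=u_j$ receives an element of $S$, and (i) applies.
- No $a_j$ is moved. Then some factor is $\ell_r(\beta_{r'})=0$, with $r'\ne r$.

In the remaining term $c_i=e_i$ for $i\ge1$, so $u'_j=a_j$ for all $j$. This term is $e_{i_0}\phi(a)$ if $i_0\ge1$, and $\phi(a)$ if $i_0=0$. It is nonzero, a contradiction. ∎

**Corollary 2.** *Let $(d,s)\ne(0,0)$ and $\mu\ge1$. Suppose that every polynomial of type $(d,s,\mu)$ in $\Gamma$ vanishes on a finite-dimensional algebra $C$. Then $\operatorname{Id}(C)=\operatorname{Id}(B)\cap\operatorname{Id}(D)$ for finite-dimensional algebras $B$ and $D$, where $B$ satisfies $\Gamma$ and $D$ is a product of algebras with parameters less than $(d,s)$.*

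*Proof.* Induct on $\operatorname{par}(C)=(d',s')$. If $(d',s')<(d,s)$, take $B=0$ and $D=C$.

Otherwise every polynomial of type $(d',s',\mu+s)$ also has type $(d,s,\mu)$, by shrinking or ignoring alternating sets. So Lemma 1 applies to $C$. The smaller algebras it produces satisfy $\operatorname{Id}(C)$, and hence inherit the hypothesis. Apply induction to them and collect the factors. ∎

## 4. The trace lemma

**Lemma 3.** *Let $A=A_1\times\dots\times A_t$ be finite-dimensional, with $\operatorname{par}(A_i)\le(d,s)$ for all $i$. Let $J_i$ be the radical of $A_i$, and choose $\mu\ge1$ with $J_i^\mu=0$ for all $i$. Let $K$ be a T-ideal generated by polynomials of type $(d,s,\mu)$. Then $\operatorname{Id}(A)+K$ is finitely generated over $\operatorname{Id}(A)$, and equals $\operatorname{Id}(C)$ for a finite-dimensional algebra $C$.*

*Proof.* **Step 1: finitely many variables suffice.** Let $m=\dim_L A$ and $R=\mathcal F_m/(\mathcal F_m\cap\operatorname{Id}(A))$.

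Let $\Delta\supseteq\operatorname{Id}(A)$ be a T-ideal. Decompose its space of multilinear polynomials in $x_1,\dots,x_n$ into irreducible $\mathfrak S_n$-modules. A summand whose diagram has more than $m$ rows is generated by a polynomial alternating in $m+1$ variables, so it lies in $\operatorname{Id}(A)$. Any other summand is generated by a polynomial symmetric in each of at most $m$ sets that partition the variables. Up to a scalar, this is the linearization of the member of $\Delta\cap\mathcal F_m$ obtained by identifying the variables in each set.

Thus $\Delta$ is generated over $\operatorname{Id}(A)$ by $\Delta\cap\mathcal F_m$, which is the preimage of $\Delta(R)$. Consequently
$$\Delta\text{ is determined by }\Delta(R),\qquad\text{and}\qquad \Delta=\operatorname{Id}\bigl(R/\Delta(R)\bigr).\tag{1}$$
The second assertion follows from the first, since both sides contain $\operatorname{Id}(A)$ and have the same values on $R$.

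Sending $x_1,\dots,x_m$ to generic elements embeds $R$ in $A\otimes_L\Lambda$, where $\Lambda$ is a polynomial ring over $L$ in $m^2$ indeterminates. We view $A\otimes_L\Lambda=\prod_i A_i\otimes_L\Lambda$ as a graded algebra over the commutative ring $\Lambda^t$.

**Step 2: $K(R)$ absorbs traces.** For $r\in A\otimes_L\Lambda$, let $\tau_i(r)$ be the trace of left multiplication by $r$ on $(A_i/J_i)\otimes_L\Lambda$. Put $\tau(r)=(\tau_i(r))_i\in\Lambda^t$.

Let $f(z_1,\dots,z_d,y)$ have type $(d,s,\mu)$, where the $z$'s form one of its $\mu$ sets of size $d$. We claim that on $A\otimes_L\Lambda$,
$$\tau(r)\,f(z_1,\dots,z_d,y)=\sum_{j=1}^d f(z_1,\dots,rz_j,\dots,z_d,y).\tag{2}$$
On each factor this is a polynomial equation in coordinates, so it suffices to check it on $A_i$.

Let $\operatorname{par}(A_i)=(d_i,s_i)$. Expand the alternating arguments in a basis of $A_i$ with all but $d_i$ members in $J_i$. In a nonzero term, every alternating set of size greater than $d_i$ contains a radical element.

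- If $d_i<d$, the values of $f$ lie in $J_i^\mu=0$.
- If $d_i=d$ and $s_i<s$, they lie in $J_i^s=0$.
- If $(d_i,s_i)=(d,s)$, then $f$ vanishes whenever some $z_j\in J_i$, since $J_i^{s+1}=0$. For fixed $y$ it is therefore an alternating $d$-linear function on the $d$-dimensional space $A_i/J_i$. Then (2) is the usual formula for the trace on the top exterior power.

This proves (2). The graded ideal $K(R)$ is generated by values of polynomials such as $f$. Multiplication by $\tau(r)$ commutes with the $\pi_g$ and with multiplication by $R$. Hence $\tau(r)K(R)\subseteq K(R)$ for all $r\in R$.

**Step 3: finiteness.** The algebra $R$ is affine and PI. Choose $w_1,\dots,w_n\in R$ as in (C2). Let $Z\subseteq\Lambda^t$ be the unital $F$-algebra generated by the finitely many elements $\tau(w_j^k)$ with $1\le k\le d$.

Fix $w=w_j$. Multiply its characteristic polynomial on $(A_i/J_i)\otimes_L\Lambda$ by $X^{d-d_i}$. By Newton's formulas, the resulting polynomials are the components of one monic polynomial $\chi\in Z[X]$. By Cayley–Hamilton, $\chi(w)w\in\prod_iJ_i\otimes_L\Lambda$, so $(\chi(w)w)^\mu=0$.

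Thus each $w_j$ is integral over $Z$. By (C2), the graded algebra $ZR$ is a finite module over the Noetherian ring $Z$.

By Step 2, $K(R)$ is a $Z$-submodule and a graded ideal of $ZR$. The same holds for the T-ideal generated by any subset of the given generators of $K$. So finitely many of these generators already produce $K(R)$. By (1), they generate $\operatorname{Id}(A)+K$ over $\operatorname{Id}(A)$.

**Step 4: an embedding.** The algebra $R/K(R)$ is contained in $N=ZR/K(R)$, which is a finite $Z$-module. Take a primary decomposition $0=\bigcap_j Q_j$ in this module, with $Q_j$ being $\mathfrak p_j$-primary. Choose $\nu\ge1$ with $\mathfrak p_j^\nu N\subseteq Q_j$ for all $j$.

By Noether normalization there is a polynomial $F$-subalgebra $Z_j\subseteq Z$ such that $Z_j\cap\mathfrak p_j=0$ and $Z/\mathfrak p_j$ is finite over $Z_j$. Then $N/\mathfrak p_j^\nu N$ is also finite over $Z_j$. Embed $Z_j$ in $L$ over $F$, and form the finite-dimensional graded $L$-algebra
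$$N_j=L\otimes_{Z_j}\bigl(N/\mathfrak p_j^\nu N\bigr).$$

If $v\in N$ maps to zero in $N_j$, then $cv\in\mathfrak p_j^\nu N\subseteq Q_j$ for some nonzero $c\in Z_j$. Since $c\notin\mathfrak p_j$, this gives $v\in Q_j$. Hence $N$ embeds in $\prod_jN_j$.

Let $C$ be the $L$-span of the image of $R/K(R)$. It has the same multilinear identities over $F$ as $R/K(R)$. By (1), $\operatorname{Id}(C)=\operatorname{Id}(A)+K$. ∎

## 5. The induction

**Theorem 4.** *Let $A$ be finite-dimensional and let $\Gamma\supseteq\operatorname{Id}(A)$ be a T-ideal. Then $\Gamma$ is the ideal of identities of a finite-dimensional algebra, and $\Gamma$ is finitely generated over $\operatorname{Id}(A)$.*

*Proof.* We treat all products $A=A_1\times\dots\times A_t$ and all $\Gamma$, by induction on $(d,s)=\max_i\operatorname{par}(A_i)$. If $(d,s)=(0,0)$, then $A=0$ and $\Gamma=\mathcal F=\operatorname{Id}(A)$.

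Otherwise choose $\mu$ as in Lemma 3. Let $K$ be generated by all polynomials of type $(d,s,\mu)$ that lie in $\Gamma$. Lemma 3 gives a finite-dimensional algebra $C$ such that
$$\operatorname{Id}(C)=\operatorname{Id}(A)+K\subseteq\Gamma,$$
and $\operatorname{Id}(C)$ is finitely generated over $\operatorname{Id}(A)$. Since $K$ vanishes on $C$, Corollary 2 gives
$$\operatorname{Id}(C)=\operatorname{Id}(B)\cap\operatorname{Id}(D),\qquad\Gamma\subseteq\operatorname{Id}(B),$$
where $D$ is a product of algebras with parameters less than $(d,s)$.

Apply the induction hypothesis to $\Gamma+\operatorname{Id}(D)\supseteq\operatorname{Id}(D)$. It gives a finite-dimensional algebra $B'$ and a finitely generated T-ideal $\Gamma_0$, whose generators we may take in $\Gamma$, with
$$\Gamma+\operatorname{Id}(D)=\operatorname{Id}(B')=\Gamma_0+\operatorname{Id}(D).$$
Since $\Gamma_0\subseteq\operatorname{Id}(B)$, the modular law gives
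$$\Gamma\subseteq\operatorname{Id}(B\times B')=\operatorname{Id}(B)\cap\bigl(\Gamma_0+\operatorname{Id}(D)\bigr)=\Gamma_0+\operatorname{Id}(C)\subseteq\Gamma.$$
Equality holds throughout, which proves both assertions. ∎

**Proof of (a).** By (C1), $W$ satisfies the ordinary identities of an ungraded algebra $U$ of finite dimension over $F$. Grade $A=U\otimes_F LG$ by the group algebra $LG$. By Theorem 4 it suffices to show $\operatorname{Id}(A)\subseteq\operatorname{Id}(W)$.

Let $f\in\operatorname{Id}(A)$. We may assume that $f$ is multilinear in letters $x_{1,g_1},\dots,x_{n,g_n}$ and homogeneous of some degree $g\in G$. Let $\bar f$ be the ordinary polynomial obtained by forgetting the degrees. For $u_i\in U$,
$$0=f(u_1\otimes g_1,\dots,u_n\otimes g_n)=\bar f(u_1,\dots,u_n)\otimes g.$$
So $\bar f$ vanishes on $U$, and hence on $W$. Therefore $f\in\operatorname{Id}(W)$. ∎

## 6. Algebras that are not affine

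Put $\tilde G=\mathbb Z/2\times G$, and let $\tilde{\mathcal F}$ be the free $\tilde G$-graded algebra. For $\tilde G$-graded $F$-algebras $B$ and $B'$,
$$\operatorname{Id}(B)\subseteq\operatorname{Id}(B')\quad\Longrightarrow\quad\operatorname{Id}(B^*)\subseteq\operatorname{Id}(B'^*).\tag{3}$$

Indeed, let $f\in\mathcal F$ be multilinear of degree $n$, and let $p\in\{0,1\}^n$. Form $f^p$ by replacing $x_{i,g}$ with $x_{i,(p_i,g)}$, and multiplying each monomial by the sign of the order in which its odd letters occur. For $b_i\in B_{p_i}$ and $\epsilon_i\in E_{p_i}$,
$$f(b_1\otimes\epsilon_1,\dots,b_n\otimes\epsilon_n)=f^p(b_1,\dots,b_n)\otimes\epsilon_1\cdots\epsilon_n.$$
So $f\in\operatorname{Id}(B^*)$ if and only if all $f^p$ lie in $\operatorname{Id}(B)$. This proves (3).

Fix a nonzero ordinary polynomial $h$, and take $k$ as in (C4). For a $G$-graded algebra $W$ satisfying $h$, give $W\otimes E$ its natural $\tilde G$-grading and put
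$$R_W=\tilde{\mathcal F}_k\big/\bigl(\tilde{\mathcal F}_k\cap\operatorname{Id}(W\otimes E)\bigr).$$
This algebra is affine and satisfies the identities of $W\otimes E$. It is PI by (C4).

**Lemma 5.** $\operatorname{Id}(R_W^*)=\operatorname{Id}(W)$.

*Proof.* We have $(W\otimes E)^*=W\otimes E^*$, where $E^*=(E_0\otimes E_0)\oplus(E_1\otimes E_1)$ is commutative and unital. So $(W\otimes E)^*$ has the same identities as $W$, and (3) gives $\operatorname{Id}(W)\subseteq\operatorname{Id}(R_W^*)$.

Suppose the inclusion is strict. Then it is strict within the space $V$ of polynomials multilinear in certain letters $x_{1,g_1},\dots,x_{n,g_n}$. The group $H=\prod_g\operatorname{Sym}\{i:g_i=g\}$ acts on $V$. Choose an irreducible $H$-submodule $M\subseteq V\cap\operatorname{Id}(R_W^*)$ with $M\cap\operatorname{Id}(W)=0$.

The module $V/(V\cap\operatorname{Id}(W))$ is a quotient of the restriction to $H$ of the module in (C4). By the branching rule, $M\cong\bigotimes_g[\lambda^g]$ with $\lambda^g_{k+1}\le k$ for every $g$. Each diagram $\lambda^g$ can be built by adding at most $k$ rows and then at most $k$ columns below them.

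By Pieri's rules and Frobenius reciprocity, there are therefore a nonzero $f\in M$ and a partition of each set $\{i:g_i=g\}$ into at most $k$ *even blocks* and at most $k$ *odd blocks*, such that $f$ is symmetric in each even block and alternating in each odd block.

Choose $w_i\in W_{g_i}$ with $f(w_1,\dots,w_n)\ne0$. Choose monomials $\epsilon_i\in E$ on disjoint sets of generators, of length $2$ for $i$ in an even block and length $1$ for $i$ in an odd block. For each block $I$ put
$$y_I=\sum_{j\in I}w_j\otimes\epsilon_j\in W\otimes E.$$
These elements are homogeneous, with at most $k$ in each $\tilde G$-degree. So the subalgebra $Y$ they generate is a graded quotient of $R_W$, and $f$ vanishes on $Y^*$.

For $i\in I$, substitute $y_I\otimes\epsilon_i\in Y^*$ for $x_{i,g_i}$. Since $\epsilon_j^2=0$ and $E^*$ is commutative, we obtain
$$0=\sum_\sigma f(w_{\sigma(1)},\dots,w_{\sigma(n)})\otimes\epsilon_{\sigma(1)}\cdots\epsilon_{\sigma(n)}\otimes\epsilon_1\cdots\epsilon_n,$$
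where $\sigma$ runs over the permutations preserving every block. Under $\sigma$, the first two tensor factors change by the same sign. So all terms equal the nonzero term with $\sigma=1$, which is impossible in characteristic zero. ∎

**Proof of (b).** Apply (a), for the group $\tilde G$, to $R_W$. This gives a finite-dimensional $\tilde G$-graded algebra $A$ with $\operatorname{Id}(A)=\operatorname{Id}(R_W)$. By (3) and Lemma 5, $\operatorname{Id}(A^*)=\operatorname{Id}(R_W^*)=\operatorname{Id}(W)$. ∎

**Proof of (c).** Regard an ordinary identity $h\ne0$ of $W$ as an element of $\mathcal F$, written in the variables $x_i$. If $\operatorname{Id}(W)$ were not finitely generated, adjoining its elements to $h$ one at a time would give a strictly increasing chain $\Gamma_1\subset\Gamma_2\subset\cdots$ of T-ideals containing $h$.

Put $W_i=\mathcal F/\Gamma_i$ and $R_i=R_{W_i}$, using the same $k$ for all $i$. Each $R_{i+1}$ is a quotient of $R_i$, so the T-ideals $\operatorname{Id}(R_i)$ form an ascending chain. By (a), $\operatorname{Id}(R_1)$ is the ideal of identities of a finite-dimensional algebra. By Theorem 4, the union of the chain is finitely generated over $\operatorname{Id}(R_1)$, so the chain stabilizes. By (3) and Lemma 5, the chain $\Gamma_i=\operatorname{Id}(W_i)=\operatorname{Id}(R_i^*)$ stabilizes too, a contradiction. ∎
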